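# Exact long-time spreading law of the Hatano-Nelson model with random gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random gain and loss let a wave packet travel by jumps between localized eigenstates. For the Hatano-Nelson chain with uniform imaginary disorder of width $W$, simulations and scaling arguments have suggested $\Delta x\sim t^{2/3}$ at long times. Here we derive the exact asymptotics. For $W\ge2$ and nonreciprocity below a threshold $g_c$, we prove that $\Delta x\sim t(\ln\ln t)^3/(\ln t)^4$, with a prefactor that is explicit in terms of one Lyapunov exponent. The rescaled position of the packet converges to an asymmetric Laplace distribution, and the packet stays in place between times $t$ and $\lambda t$ with probability $\ln\lambda/(\lambda-1)$. These laws follow from the sharp Lifshitz tail of the imaginary parts of the eigenvalues, which we obtain by finding the least absorbing wall that the disorder can form.

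## I. Introduction

In a lattice with random gain and loss, a wave packet keeps moving even when every eigenstate is localized. Faster-growing modes eventually overtake more strongly excited ones, and the normalized packet jumps between them, as seen in photonic experiments [1]. A scaling theory [2,3] relates the distance travelled to the tail of the imaginary density of states (iDOS). In one dimension, a Gaussian tail gives $t/(\ln t)^{1/2}$ and a linearly vanishing tail gives $t^{2/3}$. Shang and Hu [4] applied this theory to the nonreciprocal Hatano-Nelson chain [5] with uniform imaginary disorder. From simulations and a numerically linear iDOS edge, they concluded that $\Delta x\sim t^{2/3}$ at long times, for both weak and strong disorder.

The extreme edge of the iDOS, however, is produced by long rare regions. A loss-free segment of length $q$ between absorbing sites has a decay rate proportional to $q^{-3}$ [6–8], and Longhi [8] showed that such states dominate the late dynamics of finite lattices. Silvestrov [9] estimated the related tail in the *real* part of the energy by optimizing over the length of the region. These works leave open which configurations are optimal for continuous disorder, and what motion results on an infinite chain.

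In this paper, we answer both questions rigorously. i) The longest-lived states are single sine arches enclosed by two-site walls of an explicit optimal form. ii) Their probability has a Lifshitz tail, which we compute to three orders. iii) The packet moves a distance of order $t(\ln\ln t)^3/(\ln t)^4$, and we find the prefactor, the limit distribution and the ageing law. The passage from extreme-value statistics to a Laplace law and ageing is known from the parabolic Anderson model [10,11]. That theory relies on positivity and self-adjointness, and neither is available here.

Section II defines the model and states the spreading law. Section III determines the shape and the probability of the band-tail states. Section IV derives the dynamics from them, and Section V discusses the scope of the result.

## II. Model and spreading law

On the infinite chain, with unit hopping, let
$$H=\sum_x\Big(e^{g}|x+1\rangle\langle x|+e^{-g}|x\rangle\langle x+1|+w_x|x\rangle\langle x|\Big).\tag{1}$$
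Here $w_x=i(W/2-V_x)$, and the *losses* $V_x$ are independent and uniform on $[0,W]$. This is the model of Ref. [4]. Let $\psi(t)$ be the normalized vector $e^{-iHt}|0\rangle$, and put
$$x(t)=\sum_x x|\psi_x|^2,\qquad \Delta x(t)=\Big(\sum_x x^2|\psi_x|^2\Big)^{1/2}.$$
An overline denotes the disorder average, and $P$ denotes probability.

We write $H=iW/2+e^{g\hat x}Ke^{-g\hat x}$. The operator $K$ is complex symmetric, with eigenvalue equation
$$\phi_{x+1}+\phi_{x-1}=(E+iV_x)\phi_x .\tag{2}$$
For $E=\epsilon-id$ we call $d$ the *decay rate*. The map $\phi_x\mapsto(-1)^x\phi_x^*$ reverses the sign of $\epsilon$. With $T_x=\begin{pmatrix}E+iV_x&-1\\1&0\end{pmatrix}$, the Lyapunov exponent is $\gamma(E)=\lim_n n^{-1}\overline{\ln\|T_n\cdots T_1\|}$. Define
$$\gamma_*=\gamma(\pm2),\qquad g_c=\min_{E\in\mathbb R}\gamma(E),\tag{3}$$
$$\beta=\frac{2W-1}{2W^2},\qquad r_t=324\pi^2\beta\,\frac{t\,(\ln\ln t)^3}{(\ln t)^4}.\tag{4}$$

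**Theorem.** Let $W\ge2$ and $|g|<g_c$. There is a random site $X_t$ such that, as $t\to\infty$:

(i) For every $\eta>0$, the weight of $\psi(t)$ farther than $\eta r_t$ from $X_t$ tends to zero in probability.

(ii) $X_t/r_t$ converges in distribution to the law with density
$$\frac{\gamma_*^2-g^2}{2\gamma_*}\,e^{-\gamma_*|y|+gy}.\tag{5}$$

(iii) The disorder averages satisfy
$$\frac{\overline{x(t)}}{r_t}\to\frac{2g}{\gamma_*^2-g^2},\qquad \frac{\overline{\Delta x(t)}}{r_t}\to\frac{\gamma_*^2+g^2}{\gamma_*(\gamma_*^2-g^2)}.\tag{6}$$

(iv) For every $\lambda>1$,
$$\lim_{\eta\to0}\lim_{t\to\infty}P\big(|x(\lambda t)-x(t)|\le\eta r_t\big)=\frac{\ln\lambda}{\lambda-1}.\tag{7}$$

The condition $|g|<g_c$ says that the line $\operatorname{Im}E=W/2$ in the spectral plane of $H$ lies outside the mobility edge. It holds throughout the Anderson insulator phase, and also in part of the phase with skin modes.

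To bound $g_c$, take $E$ real, solve (2) with $\phi_0=0$, and put $j_x=\operatorname{Im}\phi_x^*\phi_{x+1}$. Then $j_x=j_{x-1}+V_x|\phi_x|^2$, so $j_{x-1}\ge V_{x-1}|\phi_{x-1}|^2$. Together with $j_{x-1}\le|\phi_{x-1}\phi_x|$, this gives $j_x\ge(1+V_{x-1}V_x)j_{x-1}$. Hence
$$g_c\ge\tfrac12\,\overline{\ln(1+V_1V_2)}>\max(0,\ln W-1).\tag{8}$$
Both disordered cases simulated in Ref. [4], $(W,g)=(4.8,0.5)$ and $(15,0.3)$, are therefore covered.

## III. Band-tail states

Fix a large reference length $\ell_0$, and put $m=\lceil\ell_0\ln^2\ell_0\rceil$ and $M=10m$. For a decay rate $\delta$, define
$$\ell=(4\pi^2\beta/\delta)^{1/3},\qquad \Lambda=\ln(1/\delta).\tag{9}$$
Let $\delta_0$ be the value at which $\ell=\ell_0$. All estimates in this section hold as $\ell_0\to\infty$, uniformly for $\delta/\delta_0$ in compact subsets of $(0.9,1.1)$. The letters $C,c$ denote positive constants that may change from line to line.

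For an interval $B$, let $K_B$ be the restriction of $K$ to $B$ with one extra site of loss $W$ attached at each end. We call these sites *caps*. They prevent artificially long-lived states at a hard boundary.

### A. Shape of a long-lived state

**Lemma 1.** Let $|B|\le3M$, and let $\phi$ be a normalized eigenvector of $K_B$ with $\epsilon\ge0$ and $d\le\delta$. Call a site *high* if $|\phi_x|^2\ge\ell^{-1.01}$, and suppose that the number $N$ of high sites is at most $1.03\ell$.

Then $\epsilon=2-O(\ell^{-2})$, and there are a site $x_0$ and an integer $q\le1.04\ell$ with the following properties. The *core* $I=\{x:|x-x_0|\le q/2-\ell^{3/4}\}$ lies in $B$. With $\omega_x=\frac2q\cos^2\frac{\pi(x-x_0)}q$ and a suitable phase,
$$\phi_x=[1+O(\ell^{-c})]\sqrt{\omega_x}\ \text{ on }I,\qquad \sum_{x\notin I}|\phi_x|^2=O(\ell^{-c}),\tag{10}$$
$$\frac{4\pi^2\beta}{q^3}+\sum_{x\in I}\omega_xV_x\le\delta(1+C\Lambda^{-2}).\tag{11}$$
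In particular, $q\ge\ell(1-C\Lambda^{-2})$.

*Proof.* Put $f_x=|\phi_x|$, with $\phi=0$ beyond the caps, and let $x_0$ maximize $f$. Since $\epsilon$ is the expectation value of the hopping term, we can write $\epsilon=2\cos k$ with $2\le\hat q:=\pi/k\le3M+3$. Define
$$j_x=\operatorname{Im}\phi_x^*\phi_{x+1},\qquad Q_x=f_x^2+f_{x+1}^2-\epsilon\operatorname{Re}\phi_x^*\phi_{x+1}.$$
Equation (2) gives
$$j_x-j_{x-1}=(V_x-d)f_x^2,\qquad Q_x-Q_{x-1}=(V_x-d)(j_x+j_{x-1}).\tag{12}$$
Thus $\sum_xV_xf_x^2=d$ and $|j_x|\le\delta$. We also have $Q_x=|\phi_{x+1}-\phi_x\cos k|^2+f_x^2\sin^2k$, and the same formula with the two sites exchanged. For $z=x$ or $x+1$, it follows that
$$f_z^2\sin^2k\le Q_x\le(f_x+f_{x+1})^2,\qquad j_x^2\le f_z^2Q_x.\tag{13}$$

Taking absolute values in (2) gives $f_{x+1}+f_{x-1}\ge2f_x\cos k$. The free propagator $\sin kn/\sin k$ is nonnegative for $0\le n\le\hat q$, so in this range
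$$f_{x\pm n}\ge(f_{x\pm1}-f_x)\frac{\sin kn}{\sin k}+f_x\frac{\cos k(n-\frac12)}{\cos(k/2)}.\tag{14}$$
The box cannot end while the right side stays positive. At a local maximum $x$ we have $f_{x\pm1}\ge(\epsilon-1)f_x$, and therefore
$$f_{x\pm n}\ge f_x\cos k(n+\tfrac12)\qquad(n+\tfrac12\le\hat q/2).\tag{15}$$

*Step 1: nodes.* We compare $Q_x$ with the loss accumulated from the left. Put
$$S_x=\Lambda^{-2}\delta+\sum_{x'\le x}(V_{x'}f_{x'}^2+\delta^2),\qquad Y_x=Q_x/S_x .$$
Then $j_x+\Lambda^{-2}\delta\le S_x\le2\delta$. For any $Y\ge2$, Eq. (12) implies
$$Q_x-YS_x\le Q_{x-1}-YS_{x-1}+V_x\big[2j_{x-1}-(Y-V_x)f_x^2\big].\tag{16}$$
At the left cap, $Q_x\le(1+W^2)f_x^2$, so $Y_x\le W+1/W\le1/\beta$.

Take $Y=Y'+V_x$ in (16), with $Y'=\max(Y_{x-1},2)$. By (13), $2j_{x-1}\le S_{x-1}+Y'f_x^2$, so the right side is nonpositive. Hence $Y_x\le\max(Y_{x-1},2)+W$.

Call $x$ a *node* if $Y_x>\max(Y_{x-1},3W)$. If there are $\nu$ nodes up to $x$, then
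$$Y_x\le(3+\nu)W.\tag{17}$$
At a node, both $Q_{x-1}$ and $Q_x$ exceed $4S_{x-1}$. Equation (16) with $Y=\max(Y_{x-1},3W)$ gives $f_x^2<S_{x-1}/2$. By (13), a node therefore satisfies
$$f_x\le\sqrt\delta,\qquad f_{x\pm1}>1.8f_x,\qquad f_{x\pm1}-f_x\ge\sqrt\delta/(2\Lambda).$$

Applying (15) to the maximum of $f$ between two nodes shows that they are at least $c\hat q$ apart. Thus $\nu\le CM/\hat q$. Equations (13) and (17) then give $1\le(3M+2)f_{x_0}^2\le C\delta M^2\hat q$. We conclude that $\hat q=\ell^{1+o(1)}$.

*Step 2: the wall inequality.* Call $z$ a *dip* if $f_z\le C\sqrt\delta$ and $f_{z-1}-f_z\ge c\Lambda^{-2}\sqrt\delta$. Every node is a dip. We show that $Y_x$ cannot exceed $1/\beta$ without passing a dip.

Suppose that $Y_{x-1}\le1/\beta<Y_x$, and take $Y=1/\beta$ in (16). The right side is a convex function of $V_x$. It is nonpositive at $V_x=0$ and positive at the actual value, so it is positive at $V_x=W$. Since $1/\beta-W>1/2$, this forces $f_x^2<4\delta$. Since $Q_{x-1}\le C\delta$, we also have $f_{x-1}\le C\sqrt\delta$.

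Put $\mu=1-1/W$. Multiplying the inequality at $V_x=W$ by $\beta$ gives
$$\tfrac12f_x^2-\mu j_{x-1}-\beta Q_{x-1}<-\Lambda^{-2}\delta .$$
With $\Delta=\phi_x-\phi_{x-1}$, we have $Q_{x-1}=|\Delta|^2+O(k^2\delta)$. Because $\frac12-\beta=\frac12\mu^2$, there is the identity
$$\tfrac12f_x^2-\mu j_{x-1}-\beta|\Delta|^2=\operatorname{Re}(\phi_{x-1}^*\Delta)+\tfrac12|\phi_{x-1}+i\mu\Delta|^2.\tag{18}$$
Hence $\operatorname{Re}(\phi_{x-1}^*\Delta)<-\Lambda^{-2}\delta/2$. On the other hand, Eq. (2) at $x-1$ gives
$$\operatorname{Re}(\phi_{x-1}^*\Delta)\ge f_{x-1}(f_{x-1}-f_{x-2})-k^2f_{x-1}^2 .$$
So $x-1$ is a dip.

*Step 3: there is only one arch.* Call an interval of $\hat q(1-o(1))$ high sites an *arch*. By (14), every dip has an arch on its left, beginning within $o(\hat q)$ sites of it. By (15), $x_0$ lies in a central arch.

Let $n_L=0$ if $Y_x\le1/\beta$ for all $x<x_0$. Otherwise let $n_L=\max(\nu,1)$, where $\nu$ counts the nodes left of $x_0$. Dips are not high and nodes are $c\hat q$ apart, so there are $n_L$ disjoint arches to the left of the central one. Since $\beta W<1$, Eq. (17) gives $\beta Y_{x_0-1}\le1+3n_L$.

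Define $n_R$ by reflection. Adding the losses on the two sides of $x_0$ and using (13), we get
$$(1+o(1))\,\delta\ge\beta k^2f_{x_0}^2\Big[\frac1{1+3n_L}+\frac1{1+3n_R}\Big].$$
The sites that are not high carry weight $o(1)$, so $Nf_{x_0}^2\ge1-o(1)$. With $n=1+n_L+n_R$, we also have $n\hat q\le N(1+o(1))$. Therefore
$$(1+o(1))\Big(\frac N\ell\Big)^3\ge\frac{n^2}4\Big[\frac1{1+3n_L}+\frac1{1+3n_R}\Big].\tag{19}$$
The right side equals $5/4$ for $n=2$. For $n\ge3$ it is at least $n^2/(3n-1)\ge9/8$. Since $1.03^3<9/8$, we must have $n=1$.

Thus $\beta Q_x\le S_x$ for all $x<x_0$, and the mirror inequality holds on the right. The bound preceding (19) now gives $\hat q\ge0.69\ell$, so two disjoint arches cannot exist. Also $\hat q\le N(1+o(1))$. Let $q$ be the integer nearest to $\hat q$.

*Step 4: shape and decay rate.* By (15), $f_{x_0}^2$ is of order $1/\ell$ and $f_x^2\ge c\ell^{-3/2}$ on $I$. Hence
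$$\sum_IV_x\le C\ell^{-3/2},\qquad\sum_IV_xf_x\le C\ell^{-9/4}.$$
Choose the phase so that $\phi_{x_0}>0$. The real parts of $\phi_{x_0\pm1}$ are at most $\phi_{x_0}$ and sum to $\epsilon\phi_{x_0}$. Their imaginary parts are at most $\delta/\phi_{x_0}$ in modulus. So $\phi_{x_0\pm1}=\phi_{x_0}[1+O(\ell^{-2})]$.

Treating $i(V_x-d)\phi_x$ in (2) as a source term now gives, on $I$,
$$\phi_x=\phi_{x_0}\big[\cos k(x-x_0)+O(\ell^{-3/4})\big].$$
At the ends of $I$ we thus have $f^2\le C\ell^{-3/2}$. If some site outside $I$ had $f^2\ge\ell^{-1.005}$, then by (15) the maximum on that side would lie in a second arch. This is impossible, so the weight outside $I$ is $O(M\ell^{-1.005})$. Normalization gives (10).

Finally, by (12), $Q_x$ varies by at most $C\delta\ell^{-3/2}$ across $I$. Applying $\beta Q\le S$ on the bond just left of $I$ gives
$$\sum_{x\text{ left of }I}V_xf_x^2\ge\beta f_{x_0}^2\sin^2k-C\Lambda^{-2}\delta\ge\frac{2\pi^2\beta}{q^3}-C\Lambda^{-2}\delta .$$
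The same holds on the right. Adding the loss inside $I$ proves (11). ∎

### B. Tail of the iDOS

A *run* of $B$ is a maximal subinterval on which $V_x\le1/\ell_0$ and which has at least $\ell_0/2$ sites. Call a box with $|B|\le3M$ *exceptional* at level $\delta$ if it contains either of the following:

- $\lceil1.02\ell\rceil$ sites with total loss at most $\ell^{-1.98}$;
- $\lceil0.99\ell\rceil$ sites with total loss at most $\ell^{-1.98}$, and $\lceil\ell/3\rceil$ further sites with $V_x\le1/\ell_0$.

The sites can be chosen in $\ell^{o(\ell)}$ ways, and $n$ given sites have total loss at most $s$ with probability at most $(s/W)^n/n!$. Hence
$$P(B\text{ exceptional})\le\ell^{-3.03\ell}.\tag{20}$$

The high sites of an eigenvector with $d\le\delta$ have total loss $O(\ell^{-1.99})$. In a box that is not exceptional, Lemma 1 therefore applies to every such eigenvector, up to the symmetry $\epsilon\to-\epsilon$. Its core lies in a run. By the second condition above, this is the only run, and it has at most $2\ell_0$ sites.

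Put $B_a=[a-M,a+M]$. Suppose that $B_a$ has exactly one run, and that this run starts at $a$ and has at most $2\ell_0$ sites. We then let $D_a$ be the smallest decay rate of $K_{B_a}$. Otherwise we set $D_a=\infty$. Let $p(\delta)=P(D_0\le\delta)$.

**Proposition 2.** With $\alpha=3\delta/(\ell\Lambda)$, and uniformly for bounded $h$,
$$\ln p(\delta)=-\Big(\frac{4\pi^2\beta}{\delta}\Big)^{1/3}\Big[\ln\frac1\delta+\ln\ln\frac1\delta+\ln\frac W6+o(1)\Big],\tag{21}$$
$$p(\delta+h\alpha)/p(\delta)\to e^h.\tag{22}$$
Equation (21) also holds for the mean number per site of eigenvalues of $K_{B_0}$ with $d\le\delta$, which is the integrated iDOS of the box.

*Proof of the upper bound.* By (20), exceptional boxes are negligible. Otherwise an eigenvalue with $d\le\delta$ forces (11) for one of polynomially many pairs $(x_0,q)$. That is,
$$\sum_I\omega_xV_x\le\theta_q:=\delta(1+C\Lambda^{-2})-4\pi^2\beta/q^3 .$$
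The probability of this event is bounded by the volume of a simplex. Since the mean of $\ln\cos^2$ is $-\ln4$, the bound is
$$\frac{\theta_q^{|I|}}{|I|!\prod_IW\omega_x}=\Big(\frac{2e\theta_q}W\Big)^{|I|}e^{o(\ell)}.\tag{23}$$
Write $\theta_q=3s\delta/\Lambda$, with $0<s<\Lambda$. Then $|I|\ge\ell(1+s/\Lambda-C\Lambda^{-2})$, and the logarithm of (23) is at most
$$-\ell\Big[\ln\frac{W\Lambda}{6\delta}+(1-o(1))(s-1-\ln s)-o(1)\Big].\tag{24}$$
As $s-1-\ln s\ge0$, the upper bound follows. Counting eigenvalues changes it only by a polynomial factor.

*Proof of the lower bound.* Take $q=\lceil\ell(1+1/\Lambda)\rceil$ and
$$\theta=\delta(1-\Lambda^{-2})-4\pi^2\beta/q^3=(3+o(1))\,\delta/\Lambda .$$
We build a well on the sites $1,\dots,q-1$ of $B_1$, with $\omega_x=\frac2q\sin^2\frac{\pi x}q$. Impose the following conditions.

- In the well, $V_x\le\delta^2$ within $\ell^{3/4}$ of either end, and $\sum\omega_xV_x\le\theta$ on the remaining sites.
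- $V_0$ and $V_q$ are within $1/\ell$ of $W$.
- $V_{-1}$ and $V_{q+1}$ are within $1/\ell$ of $v=W/(W-1)$. Note that $v\le W$.
- The next $n=\lceil\ell^{1/4}\rceil$ sites on each side form a gap with $1/\ell_0<V_x\le2/\ell_0$.
- All other sites have $V_x>1/\ell_0$.

The simplex has the probability (23) with $\theta_q=\theta$, and the other conditions cost $e^{-o(\ell)}$. The total probability is therefore given by (21). It remains to find an eigenvalue with $d\le\delta$.

Let $E_0=2\cos(\pi/q)$ and $|E-E_0|\le5\delta$. Let $u$ solve (2) and vanish beyond the left cap. Summation by parts gives
$$u_x^*(u_{x+1}-u_x)=\sum_{x'\le x}\big[|u_{x'}-u_{x'-1}|^2+(E-2+iV_{x'})|u_{x'}|^2\big].$$
Left of the well, every term has argument in $[-\pi/4,3\pi/4]$. So the value $u$ and slope $u'$ at the entrance of the gap obey $|u+nu'|\ge c(|u|+n|u'|)$.

Across the gap, the solution is linear up to a relative error $O(n^2/\ell)$, and its slope changes by $O(n/\ell)\max|u|$. Hence $(u_{-1}-u_{-2})/u_{-1}=O(\ell^{-1/4})$. Two more steps of (2) give
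$$\zeta_L:=\frac{u_0}{u_1-u_0}=\zeta+O(\ell^{-1/4}),\qquad \zeta=\Big(iW+\frac{iv}{1+iv}\Big)^{-1}=\frac1{2W^2}-i\beta.\tag{25}$$
The same holds for the mirror quantity $\zeta_R$. Both are analytic in $E$.

Normalize $u_1-u_0=1$. Put $\chi_x=\sin(\pi x/q)/\sin(\pi/q)$ and $U_x=E-E_0+iV_x$. In the well,
$$u_x=\chi_x+\zeta_L(\chi_x-\chi_{x-1})+\sum_{y=1}^{x-1}\chi_{x-y}U_yu_y .$$
Our conditions give $\sum|U_y|\chi_y=O(\ell^{-3/4})$ and $\sum|U_y|=O(\ell^{-3/2})$. Hence $\max|u-\chi|=O(\ell^{1/4})$, and
$$u_q=-\zeta_L+\sum_yU_y\chi_y^2+O(\ell^{-1/2}),\qquad u_{q-1}-u_q=1+O(\ell^{-3/4}).$$
The eigenvalue condition $u_q=\zeta_R(u_{q-1}-u_q)$ thus reads $\sum_yU_y\chi_y^2=2\zeta+O(\ell^{-1/4})$. Since $\sum\chi_y^2=q/[2\sin^2(\pi/q)]$, Rouché's theorem gives a root
$$E=E_0-i\sum_y\omega_yV_y+\frac{4\pi^2\zeta}{q^3}+O(\delta\ell^{-1/4}).$$
Its decay rate is at most $\delta$. This proves (21).

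*Proof of (22).* Fix a small $\kappa>0$. Put $I'=[\kappa\ell,(1-\kappa)\ell]$ and $\theta'=\sum_{x\in I'}\frac2\ell\sin^2(\frac{\pi x}\ell)V_x$. We claim that, given $D_0\le\delta$, the following hold with probability $1-o(1)$: the box is not exceptional, the run has $\ell+o(\ell)$ sites, and $\theta'=[1+O(\kappa)]\,3\delta/\Lambda$.

Indeed, the two bounds above agree up to $e^{o(\ell)}$, so any further factor $e^{-c\ell}$ is negligible. For each fixed $\kappa'>0$, Eq. (24) then excludes $|s-1|>\kappa'$. It is also negligible that the run exceeds $I$ by $\kappa'\ell$ sites, since each such site costs a factor $1/\ell_0$. Thus $q=\ell+o(\ell)$ and $x_0=\ell/2+o(\ell)$.

For a uniform point of the simplex, $\sum_{I'}\omega_xV_x/\theta_q$ has the Beta distribution with parameters $|I'|$ and $|I|-|I'|+1$. It lies in $[1-3\kappa,1]$ except with probability $e^{-c\ell}$. This proves the claim.

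For such a configuration, multiply the losses in $I'$ by $e^\sigma$, with $\sigma=O(1/\ell)$. These losses are $O(\ell^{-3/2})$, so the run is unchanged. Follow the eigenvalue as $\sigma$ moves away from zero. While its decay rate is below $\delta(1+1/\Lambda)$, Lemma 1 applies at that level, because the definition of an exceptional box leaves room for factors $1+o(1)$.

The core lies in the same run. Hence $\phi_x=(1+o(1))\sqrt{2/\ell}\,\sin(\pi x/\ell)$ on $I'$, and $\sum\phi_x^2=1+o(1)$. As the matrix is symmetric and tridiagonal, the eigenvalue is simple, and
$$\frac{dE}{d\sigma}=-i\,\frac{\sum_{I'}V_x\phi_x^2}{\sum_x\phi_x^2}=-i\theta'(1+o(1)).$$
The decay rate changes by $\sigma\theta'(1+o(1))$, so it stays in the allowed range.

With $\sigma=(h-C\kappa)/\ell$, the new configuration has $D_0\le\delta+h\alpha$. The map is injective and multiplies probabilities by $e^{\sigma|I'|}=e^{h+O(\kappa)}$. Letting $\kappa\to0$ gives $p(\delta+h\alpha)\ge(e^h-o(1))\,p(\delta)$ for either sign of $h$. Exchanging the two levels gives the reverse inequality. ∎

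## IV. Spreading dynamics at long times

### A. Decay of the Green's function

Let $G_B(x,y;E)=\langle x|(E-K_B)^{-1}|y\rangle$. The next estimate combines the usual large-deviation argument for transfer matrices with the fractional-moment method [12]. We include the proof because the potential is complex.

**Lemma 3.** The function $\gamma$ is continuous. Fix $R$ and $\eta>0$. There are $s\in(0,1)$ and $C$ such that, for $|E|\le R$, $\operatorname{Im}E\ge-1$ and $x\le y$ in any box $B$,
$$\overline{|u_y/u_x|^{\pm s}}\le Ce^{s(\pm\gamma(E)+\eta)(y-x)},\tag{26}$$
$$\overline{|G_B(x,y;E)|^s}\le Ce^{-s(\gamma(E)-\eta)(y-x)}.\tag{27}$$
Here $u$ solves (2) and vanishes beyond the left cap. Equation (27) also holds on the caps, and when one cap is omitted.

*Proof.* For a unit vector $\xi$, the vector $T_2T_1\xi$ is affine in each of $V_1$ and $V_2$, and its values span $\mathbb C^2$. By compactness, for any matrix $A$ some entry of $AT_2T_1\xi$ has a coefficient of size at least $c\|A\|$. Using $\overline{\ln|aV+b|}\ge\ln\max(|a|,|b|)-C$ twice gives $\overline{\ln\|AT_2T_1\xi\|}\ge\ln\|A\|-C$.

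Put $L_n=\overline{\ln\|T_n\cdots T_1\|}$. It follows that $\overline{\ln\|T_n\cdots T_1\xi\|}\ge L_n-C$ for every $\xi$, and hence that $|L_{n+n'}-L_n-L_{n'}|\le C$. Thus $|L_n-n\gamma|\le C$, which proves continuity. Since $\big|\ln\|T_n\cdots T_1\xi\|\big|\le Cn$, we also get
$$\overline{\|T_n\cdots T_1\xi\|^{\pm s}}\le\exp(\pm sn\gamma+Cs+Cs^2n^2).$$
Choose $n$ large and then $s$ small, and iterate over blocks of length $n$. This proves (26) with $|u_x|$ replaced by $\|(u_x,u_{x-1})\|$.

Averaging over $V_{x-1}$ gives $\overline{|u_{x-1}/u_x|^{1/2}}\le C$. At the first site of $B$ we use $|E+iW|\ge1$ instead. Hölder's inequality then yields (26).

Finally, $G_B(x,y)=G_B(y,y)\,u_x/u_y$, and $1/G_B(y,y)-iV_y$ does not depend on $V_y$. So $\overline{|G_B(y,y)|^{1/2}}\le C$, and (27) follows from the Cauchy-Schwarz inequality. Entries on a cap follow from the equation at the cap, again because $|E+iW|\ge1$. ∎

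### B. Bounds on the wave packet

From now on, put
$$\ell_0=\frac{\ln t}{3\ln\ln t},\qquad\delta_1=1.01\delta_0,\qquad\delta_2=1.02\delta_0,\qquad b=\lceil t^{0.9}\rceil .$$
Then $\ell_0^{3\ell_0}=t^{1+o(1)}$, and $e^{-cm}$ is smaller than every power of $t$.

Let $\Omega=[-L,L]$, where $L\in b\mathbb Z$ and $L/t$ tends to a large constant. Put $\Psi(t)=e^{-iK_\Omega t}|0\rangle$. The power series of the infinite and finite evolutions agree up to order $L$, while $\|e^{-iHt}|0\rangle\|\ge e^{-t\|H\|}$. Hence $\psi$ equals the normalized vector $e^{g\hat x}\Psi$ up to an error $e^{-t}$, also when weighted by $|x|$. In particular, $\Delta x\le Ct$ always.

Fix $\eta>0$ with $4\eta<g_c-|g|$. With probability at least $1-t^{-c}$, the following four properties hold.

**(G1)** Let $\varrho_B(E)=\min\{1,\operatorname{dist}(E,\operatorname{spec}K_B)\}$. For all $B\subset\Omega$, all $x,y$, and all $E$ in a fixed large disc with $\operatorname{Im}E\ge-1/2$,
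$$|G_B(x,y;E)|\le[t/\varrho_B(E)]^C\,e^{-(\gamma(E)-\eta)|x-y|}.\tag{28}$$

To see this, use Lemma 3 with $\eta/2$, and integrate $|G_B|^se^{s(\gamma-\eta/2)|x-y|}$ over the energy region of that lemma. By Markov's inequality, all $O(t^4)$ of these integrals are at most $t^6$ with probability $1-O(t^{-2})$. The function $|G_B|^s$ is subharmonic off the spectrum, so it is bounded by its mean over a disc of radius $c\varrho_B$. Continuity of $\gamma$ gives (28).

**(G2)** No interval of at most $3M$ sites in $[-2L,2L]$ is exceptional at level $\delta_2$. By (20), each is exceptional with probability at most $t^{-1.003+o(1)}$.

**(G3)** No run comes within $2M$ sites of $b\mathbb Z\cap\Omega$. This fails with probability at most $t^{0.1-1/6+o(1)}$.

**(G4)** Call $a\in\Omega$ a *well* if $D_a\le\delta_1$, and choose an eigenvalue $E_a$ of $K_{B_a}$ with decay rate $D_a$. Let $u_x(E)$ be the polynomial solution that equals $1$ on the left cap of $\Omega$ and vanishes beyond it. For every well and all $x\le z:=a-M$ in $\Omega$, the point $E_a$ is at least $t^{-C}$ away from the zeros of $u_x$, and at $E=E_a$
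$$\big|\ln|u_z/u_x|-\gamma(E_a)(z-x)\big|\le2\eta(z-x)+C\ln t.\tag{29}$$
The mirror statement holds to the right of $B_a$.

Indeed, $E_a$ is independent of the losses outside $B_a$, so (29) follows from (26) and Markov's inequality. The zeros of $u_x$ are the eigenvalues of a box with one cap. Their distance from $E_a$ is at least the inverse norm of the resolvent, which is controlled by (27).

We assume (G1)–(G4) for the rest of this subsection. Let $\phi$ be an eigenvector of $K_B$, and let $B'\subset B$. Restricting $\phi$ to the sites of $K_{B'}$ violates the eigenvalue equation only at those caps $z$ of $B'$ that are not caps of $B$. Hence
$$|\phi_x|\le C\|\phi\|_\infty\sum_z|G_{B'}(x,z;E)|.\tag{30}$$

*Every slow eigenvalue comes from a well.* Let $B\subset\Omega$ have its ends in $b\mathbb Z$, and let $E$ be an eigenvalue of $K_B$ with $d\le\delta_1$. We claim that $|\epsilon|=2-o(1)$ and that $D_a\le d+e^{-cm}$ for some $a\in B$.

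Let $x_0$ maximize $|\phi|$, and take $B'=B\cap[x_0-m,x_0+m]$. Equations (28) and (30) force $\varrho_{B'}(E)\le e^{-cm}$. By (G2) and Lemma 1, $|\epsilon|=2-o(1)$ and a run meets $B'$. This run has at most $2\ell_0$ sites and is the only one in the $3M$ sites around $x_0$. Its left end $a$ satisfies $|a-x_0|\le2m$, and $B_a\subset B$ by (G3). Repeating the argument with $B'=B_a$ proves the claim.

*Lower bound.* Let $a$ be a well, and let $\phi^a$ be the normalized eigenvector of $K_{B_a}$ for $E_a$. The outermost $m$ sites at either end of $B_a$ contain no run. The box formed by them therefore has no decay rate below $\delta_2$. By (28) and (30), $\phi^a$ is at most $e^{-cm}$ on the caps of $B_a$. Thus $\|(E_a-K_\Omega)\phi^a\|\le e^{-cm}$, and (28) shows that $K_\Omega$ has an eigenvalue $E$ with $|E-E_a|\le e^{-cm}$.

Let $\phi$ be its eigenvector. Factorizing the polynomial $u_x$ and using (G4) gives $u_x(E)/u_x(E_a)=1+o(1)$. So (29) and its mirror image describe $\phi$ on the two sides of $B_a$. Transfer matrices across $B_a$ have norm at most $e^{CM}$, and $\gamma(E_a)=\gamma_*+o(1)$. With the normalization $\phi_{a-M}=1$, we obtain
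$$|\phi_x|\le e^{-(\gamma_*-3\eta)|x-a|+CM},\qquad|\phi_0|\ge e^{-(\gamma_*+3\eta)|a|-CM}.$$
The second bound uses $0\notin B_a$, which follows from (G3).

Since $K_\Omega$ is symmetric, $\sum_x\phi_x\Psi_x(t)=e^{-iEt}\phi_0$. Also $\|e^{-g\hat x}\phi\|\le e^{-ga+CM}$. The Cauchy-Schwarz inequality gives
$$\ln\|e^{g\hat x}\Psi(t)\|\ge-D_at-(\gamma_*+3\eta)|a|+ga-CM.\tag{31}$$
This bound is unaffected by interference between eigenstates.

*Upper bound.* We claim that, with the inner maximum taken over wells,
$$|\Psi_x(t)|\le e^{Cb}\max\Big\{e^{-\delta_1t-(g_c-2\eta)|x|},\ \max_ae^{-D_at-(\gamma_*-2\eta)(|a|+|a-x|)}\Big\}.\tag{32}$$
Take $x\ge0$, round it up to $x^+\in b\mathbb Z$, and put $B^n=\Omega\cap[-nb,x^++nb]$. Write
$$\Psi_x=\frac1{2\pi i}\oint e^{-iEt}G_\Omega(0,x;E)\,dE,\qquad G_\Omega=G_{B^1}+\sum_{n\ge1}(G_{B^{n+1}}-G_{B^n}).$$
By the resolvent identity, the $n$th difference is a bounded combination of products $G_{B^n}(0,z)G_{B^{n+1}}(z',x)$. Here $z$ and $z'$ are next to an end of $B^n$ that has moved, so $|z|+|z'-x|\ge x+2nb$. We count $G_{B^1}$ as the term $n=0$.

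Integrate each term over its own contour. Start from a large rectangle whose top side is $\operatorname{Im}E=-\delta_1+2/t$. In two small fixed windows around $\operatorname{Re}E=\pm2$, raise the top side to
$$\operatorname{Im}E=-\min\Big\{\delta_1,\min_{a\in B^{n+1}}D_a\Big\}+2/t .$$
Because every slow eigenvalue comes from a well, this contour encloses the relevant spectra and stays at least $1/t$ away from them.

On the raised parts $\gamma\ge\gamma_*-\eta$, and on the rest of the top side $\gamma\ge g_c-\eta$. There we use (28). On the three distant sides, the Neumann series gives $|G(x,y)|\le e^{-g_c|x-y|}$. Every $a\in B^{n+1}$ satisfies $|a|+|a-x|\le x+2nb+4b$, and (32) follows. The case $x<0$ is symmetric.

Equations (31) and (32) hold in the same way at time $\lambda t$, for fixed $\lambda$, with the same wells.

### C. Competition between wells

At $\delta=\delta_0$, the scale in Proposition 2 is
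$$\alpha=(3+o(1))\frac{\delta_0}{\ln t}=(1+o(1))\frac{r_t}t,\qquad\text{since }\ \delta_0=108\pi^2\beta\Big(\frac{\ln\ln t}{\ln t}\Big)^3 .$$
Let $\delta_t=\inf\{\delta:r_tp(\delta)\ge1\}$. Equation (21) gives $\delta_t/\delta_0\to1$, and (22) gives $r_tp(\delta_t-hr_t/t)\to e^{-h}$. Iterating (22) gives, for $0\le h\le c\ln t$,
$$r_tp(\delta_t-hr_t/t)\le Ce^{-h/2},\qquad r_tp(\delta_t+hr_t/t)\ge ce^{h/2}.\tag{33}$$

Assign to each well the point
$$y_a=a/r_t,\qquad h_a=(\delta_t-D_a)\,t/r_t .$$
The variables $D_a$ are stationary and independent beyond distance $2M$. Two of them within distance $M$ cannot both be finite. For $a'>a+M$, the run at $a'$ lies outside $B_a$, so
$$P(D_a\le\delta,\ D_{a'}<\infty)\le p(\delta)\,\ell_0^{-\ell_0/2}.$$

We use the Chen-Stein theorem [13]. For events $A_a$ with a finite range of dependence, the number that occur is within total variation distance $2(b_1+b_2)$ of the Poisson law with the same mean. Here $b_1$ is the sum of $P(A_a)P(A_{a'})$ over pairs within that range, and $b_2$ is the sum of $P(A_a\cap A_{a'})$ over distinct such pairs.

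For the number of points in a finite union of rectangles, $b_1=O(M/r_t)$ and $b_2=O(M\ell_0^{-\ell_0/2})$. Hence the points $(y_a,h_a)$ converge to a Poisson process with intensity $e^{-h}\,dy\,dh$.

For fixed $c'>0$, put $Z(c')=\max_a(h_a-c'|y_a|)$. Then
$$P(|Z(c')|>z)\le Ce^{-z/2}+t^{-c}.\tag{34}$$
The upper tail follows from (33) and a union bound, using the monotonicity of $p$ beyond $h=c\ln t$. The same bound shows that wells with large $|y_a|$ do not affect the maximum. For the lower tail, apply Chebyshev's inequality to the number of wells with $|y_a|\le1$ and $h_a\ge c'-z$. Its variance is at most twice its mean.

Put $\Phi(y)=\gamma_*|y|-gy$, and let $X_t$ be the well that maximizes $h_a-\Phi(y_a)$, with $X_t=0$ if there is no well. In terms of $y=x/r_t$, Eqs. (31) and (32) become
$$\frac{\delta_tt+\ln\|e^{g\hat x}\Psi\|}{r_t}\ge\max_a\big[h_a-\Phi(y_a)-3\eta|y_a|\big]-o(1),\tag{35}$$
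$$\frac{\delta_tt+\ln|e^{gx}\Psi_x|}{r_t}\le\max\Big\{-c\ln t-c|y|,\ \max_a\big[h_a-\Phi(y_a)+2\eta|y_a|-c|y-y_a|\big]\Big\}+o(1).\tag{36}$$
The constant $c>0$ in (36) can be chosen independently of $\eta$.

In the limiting Poisson process, the maximizer of $h-\Phi(y)$ is almost surely unique and is separated from the runner-up by a positive gap. Since $\eta$ is arbitrary, (35) and (36) show that the weight outside any fixed neighbourhood of $X_t/r_t$ is exponentially small in $r_t$, with high probability. This proves (i). It also shows that $[x(t)-X_t]/r_t$ and $[\Delta x(t)-|X_t|]/r_t$ tend to zero in probability.

The points $(y,h-\Phi(y))$ have intensity $e^{-\Phi(y)}dy\;e^{-h}dh$. The position of the highest one therefore has density proportional to $e^{-\Phi(y)}$, which proves (ii).

On the event (G1)–(G4), Eqs. (35) and (36) give $\Delta x/r_t\le C(1+|Z(c)|+|Z(C)|)$. In all cases $\Delta x/r_t\le C\ln^4t$. By (34), $\Delta x/r_t$ has a bounded second moment, and $|x(t)|\le\Delta x(t)$. The averages thus converge to the mean and the mean modulus of (5), which proves (iii).

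At time $\lambda t$, the packet sits at the maximizer of $h-\Phi(y)/\lambda$. The map $y\mapsto\Phi$ sends Lebesgue measure to a multiple of Lebesgue measure on $\mathbb R_+$, and a shift of $h$ removes the multiple. A point $(\Phi,h)$ wins at both times exactly when a region of intensity $e^{-h}(e^\Phi-1+\lambda)$ is empty. The probability of a common winner is therefore
$$\int_0^\infty\! d\Phi\int_{\mathbb R}\! dh\;e^{-h}\exp\big[-e^{-h}(e^\Phi-1+\lambda)\big]=\int_0^\infty\frac{d\Phi}{e^\Phi-1+\lambda}=\frac{\ln\lambda}{\lambda-1}.$$
Distinct winners have distinct positions almost surely, which proves (iv). ∎

## V. Conclusion and discussion

We have found the long-time motion of a wave packet in the Hatano-Nelson chain with uniform random gain and loss, including the logarithmic factors and the constant. The packet sits on a rare, nearly loss-free well. The walls of the well fix the constant $\beta$, and the surrounding chain enters only through $\gamma_*$. Nonreciprocity tilts the distribution of the position but leaves the scale $r_t$ and the ageing law unchanged. Table I compares these results with the scaling picture.

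**Table I.** Long-time behaviour for $W\ge2$ and $|g|<g_c$.

| quantity | scaling theory and numerics [2,4] | this work |
|---|---|---|
| integrated iDOS at distance $\delta$ from the edge | $\propto\delta^2$ | $\exp[-(4\pi^2\beta/\delta)^{1/3}\ln(1/\delta)+\dots]$ |
| $\overline{\Delta x}$ | $\propto t^{2/3}$ | $\propto t(\ln\ln t)^3/(\ln t)^4$, Eq. (6) |
| bias $\overline{x}/\overline{\Delta x}$ | nonzero | $2g\gamma_*/(\gamma_*^2+g^2)$ |
| distribution of the position | not determined | asymmetric Laplace, Eq. (5) |
| probability to stay from $t$ to $\lambda t$ | not determined | $\ln\lambda/(\lambda-1)$ |

The $t^{2/3}$ law thus cannot be asymptotic at the parameters of Ref. [4]. This does not conflict with the simulations reported there. The relevant wells have length about $\ln t/(3\ln\ln t)$, so they remain a few sites long at accessible times, and $t^{2/3}$ can describe a long intermediate regime. We have not estimated the crossover time or the rate of convergence.

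Two parameter ranges are not covered. For $W<2$, the outer loss $W/(W-1)$ of the optimal wall is not an allowed value, so a different wall is needed. We expect the same law with another $\beta$, but have not proved it. For $|g|\ge g_c$, the mobility edge reaches the line $\operatorname{Im}E=W/2$, and the first term in (32) no longer confines the packet.
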